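\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{On equivariant categories and crossed products}
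\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Beckmann and Oberdieck: the equivariant category of a Calabi--Yau action of a finite group on the derived category of an elliptic curve is a finite direct sum of derived categories of elliptic curves. We obtain the curves from the center of a crossed product algebra, by computing its trace form and applying Tsen's theorem.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The quotient of an elliptic curve $E$ by a finite group of translations is an elliptic curve. A finite group $G$ can act on the derived category $D^b(E)$ in more ways than this. Translations may be combined with twists by line bundles, the action may have a kernel, and the composition law may be modified by a cocycle. Beckmann and Oberdieck \cite[Thm.\ 7.1]{BO} showed that the categorical quotient still consists of elliptic curves. If $G$ fixes $H^{1,0}(E)$, then
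\[ D^b(E)_G \cong D^b(Z_1) \oplus \dots \oplus D^b(Z_r) \]
for some elliptic curves $Z_1, \dots, Z_r$.

Their proof, the only one we know of, first reduces to an indecomposable equivariant category. This step uses stability conditions, dg-enhancements, projective representations and Perry's formula for Hochschild cohomology \cite{Perry}. They then show that the category is Calabi--Yau and recognize it by van Roosmalen's classification \cite{vR}, which rests on spherical twists, ample sequences and the Artin--Stafford theorem. In this paper we construct the curves $Z_i$ directly, for all actions at once, and none of these tools is needed. Besides basic algebra and standard facts on sheaves and derived categories, we use Tsen's theorem on function fields of curves and Orlov's representability theorem. The latter is already needed to state the hypothesis.

The argument is arranged as follows.
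In Section~\ref{sec:actions} we deduce from Serre duality that $G$ acts by translations and line bundles.

In Section~\ref{sec:sheaves} we rewrite equivariant sheaves as modules over a crossed product $\CA$ on a quotient $Y$ of $E$, and observe that the trace form of $\CA$ is perfect.

In Section~\ref{sec:splitting} we show that an algebra with this property is the endomorphism algebra of a vector bundle on an \'etale cover $Z \to Y$.

In Section~\ref{sec:main} we conclude. The $Z_i$ are the components of $Z$, so they are moreover isogenous to $E$.

The individual techniques are not new. For a group of automorphisms of a curve it is well known that equivariant sheaves are modules over an order on the quotient; see for instance Burban \cite{Burban}. Bergh, Gorchinskiy, Larsen and Lunts \cite[Thm.\ 5.5]{BGLL} describe geometric actions with a kernel by Azumaya algebras, and Elagin \cite[Thm.\ 7.5]{Elagin} describes finite subgroups of the Picard group by \'etale covers. The algebra $\CA$ combines these constructions. The relation between trace forms, separability and maximal orders is classical \cite{DeMeyer, Reiner}. Our contribution is to note that these methods suffice for the theorem, and we prove what we need of them.

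\subsection{Conventions}
The ground field is $\BC$. Functors are $\BC$-linear, and functors between triangulated categories are exact. Throughout, $G$ is a finite group, $E$ is an elliptic curve, and $\CO_x$ is the skyscraper sheaf of a closed point $x \in E$.

\section{Group actions on $D^b(E)$} \label{sec:actions}
\subsection{Definition}
By an action of $G$ on a category $\CD$ we mean auto-equivalences $\rho_g$ and isomorphisms $\theta_{g,h} \colon \rho_g \rho_h \to \rho_{gh}$ which satisfy
\begin{equation} \label{eq:assoc}
\theta_{gh,k} \circ (\theta_{g,h} \rho_k) = \theta_{g,hk} \circ (\rho_g \theta_{h,k}) \qquad (g,h,k \in G).
\end{equation}
By Orlov's theorem \cite[Thm.\ 5.14]{Huy} an auto-equivalence of $D^b(E)$ is a Fourier--Mukai transform, with a kernel that is unique up to isomorphism. It therefore acts on $H^{\ast}(E,\BC)$. As in \cite{BO}, an action on $D^b(E)$ is called \emph{Calabi--Yau} if every $\rho_g$ is the identity on $H^{1,0}(E)$.

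\subsection{Auto-equivalences of finite order}
We recall four standard facts.
\begin{enumerate}
\item[(a)] Every object of $D^b(E)$ is a finite direct sum of shifted sheaves \cite[Cor.\ 3.15]{Huy}.
\item[(b)] Serre duality reads $\Hom(B,C[i]) \cong \Hom(C,B[1-i])^{\vee}$, and the Euler form is $\chi(B,C) = \rk B \deg C - \deg B \rk C$.
\item[(c)] An indecomposable sheaf is semistable for the slope $\mu = \deg/\rk$, where torsion sheaves have slope $\infty$. Indeed, Serre duality splits the Harder--Narasimhan filtration.
\item[(d)] An auto-equivalence which sends each $\CO_x$ to some $\CO_y$ is isomorphic to $\CL \otimes f_{\ast}(-)$ for a line bundle $\CL$ and an automorphism $f$ of the curve \cite[Cor.\ 5.23]{Huy}.
\end{enumerate}

\begin{lemma} \label{lem:finite order}
An auto-equivalence $\Phi$ of $D^b(E)$ of finite order is isomorphic to $\CL \otimes f_{\ast}(-)$ for a line bundle $\CL$ and an automorphism $f$.
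\end{lemma}
\begin{proof}
Let $\Omega$ be the finite $\Phi$-orbit of the isomorphism class of an indecomposable object. We claim that for $B,C \in \Omega$,
\begin{equation} \label{eq:vanishing}
\chi(B,C) \neq 0 \quad \Longrightarrow \quad \Hom(B,C[i]) = 0 \ \text{ for all } i \leq 0.
\end{equation}
Write $B = F[n]$ and $C = F'[n']$ with $F,F'$ semistable. Both sides of \eqref{eq:vanishing} are unchanged when we apply $\Phi$ to the pair. We may thus assume that $(n,\mu(F))$ is lexicographically maximal among the members of $\Omega$. If $\chi(B,C) \neq 0$, the slopes of $F$ and $F'$ differ. Hence either $n' < n$, or $n' = n$ and $\mu(F') < \mu(F)$. In both cases $\Ext^{n'-n+i}(F,F') = 0$ for $i \leq 0$, as claimed.

It follows that $\chi$ vanishes on $\Omega \times \Omega$. For if $\chi(B,C) \neq 0$, then \eqref{eq:vanishing} applies to both $(B,C)$ and $(C,B)$. By Serre duality $\Hom(B,C[i]) = 0$ for all $i$, which is absurd.

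The orbit of $\CO_x$ now shows that $\Phi(\CO_x)$ has rank zero. Its endomorphisms are scalars, so $\Phi(\CO_x) \cong \CO_y[n_x]$ for some $y$ and $n_x$. The orbit of $\CO_E$ shows that $\Phi(\CO_E) \cong F[n]$ for an indecomposable sheaf $F$ of degree zero, which must be a vector bundle. Since
\[ \Hom(F[n], \CO_y[n_x]) \cong \Hom(\CO_E,\CO_x) \neq 0, \]
we have $n_x = n$ for all $x$. Thus $\Phi^k(\CO_x)$ is a skyscraper sheaf shifted by $kn$. As $\Phi$ has finite order, $n = 0$ and (d) applies.
\end{proof}

\begin{rmk}
The lemma also follows from the known structure of the group of auto-equivalences, see \cite[Sec.\ 3]{ST}, and it takes the place of \cite[Lem.\ 7.2]{BO}. The proof above is an elementary form of the familiar fact that auto-equivalences of $D^b(E)$ preserve the order of phases.
\end{rmk}

\subsection{Action via line bundles}
We may replace each $\rho_g$ by an isomorphic functor and transport $\theta$ accordingly. The result is called an isomorphic action.

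\begin{prop} \label{prop:normal form}
Up to isomorphism, a Calabi--Yau action of $G$ on $D^b(E)$ has the form
\[ \rho_g = \CL_g \otimes t_{g\ast}(-), \]
where $g \mapsto t_g$ is a homomorphism to the group of translations of $E$, and $\theta_{g,h}$ is induced by an isomorphism of line bundles
\[ \lambda_{g,h} \colon \CL_g \otimes t_{g\ast} \CL_h \to \CL_{gh}. \]
In particular, it is induced by an action on $\Coh(E)$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:finite order} we can take $\rho_g = \CL_g \otimes t_{g\ast}(-)$ for automorphisms $t_g$. This functor acts on $H^1(E,\BC)$ by $t_{g\ast}$. So $t_g$ fixes the holomorphic $1$-forms and is a translation. Evaluating $\theta_{g,h}$ on skyscraper sheaves gives $t_g t_h = t_{gh}$, and evaluating it on $\CO_E$ gives $\lambda_{g,h}$.

The isomorphism of functors induced by $\lambda_{g,h}$ differs from $\theta_{g,h}$ by an automorphism $\eta$ of the identity functor, with $\eta = \id$ on $\CO_E$. On $\CO_E[i]$ it acts by a scalar, which is independent of $i$ because $\Hom(\CO_E[i],\CO_E[i+1]) \neq 0$. So $\eta = \id$ on all $\CO_E[i]$. Every coherent sheaf $F$ is a quotient of a finite sum of subsheaves $\CO_E(-nx) \subset \CO_E$, so naturality gives $\eta = \id$ on $F[i]$. By (a) we conclude that $\eta = \id$.
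\end{proof}

\section{Equivariant sheaves} \label{sec:sheaves}
\subsection{Definition}
Let $G$ act on an additive $\BC$-linear category $\CD$. A linearization of an object $F$ consists of isomorphisms $\phi_g \colon F \to \rho_g F$ with
\begin{equation} \label{eq:linearization}
\phi_{gh} = \theta_{g,h}^F \circ \rho_g(\phi_h) \circ \phi_g.
\end{equation}
The pairs $(F,\phi)$ and the morphisms commuting with the $\phi_g$ form the equivariant category $\CD_G$. Isomorphic actions give equivalent categories. The forgetful functor $p \colon \CD_G \to \CD$ has a left adjoint $q$, which sends $F$ to $\bigoplus_g \rho_g F$ linearized by $\theta^{-1}$. For $\CD$ triangulated, the shift on $\CD_G$ is inherited from $\CD$, and the distinguished triangles are those whose image under $p$ is distinguished.

\subsection{Passing to derived categories}
The next lemma is known; see Chen \cite[Prop.\ 4.5]{Chen} and Elagin \cite[Sec.\ 7]{Elagin}. We include the averaging argument.

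\begin{lemma} \label{lem:derived}
If $G$ acts on a $\BC$-linear abelian category $\CC$, the natural functor $\Psi \colon D^b(\CC_G) \to D^b(\CC)_G$ is an exact equivalence.
\end{lemma}
\begin{proof}
On the abelian categories $q$ and $p$ are exact, so they define an adjoint pair between $D^b(\CC)$ and $D^b(\CC_G)$. The functor $\Psi$ commutes with $p$, $q$ and the unit of the adjunction. It therefore induces the bijections
\[ \Hom(qF,N) = \Hom(F,pN) = \Hom(\Psi qF, \Psi N). \]
In both the source and the target of $\Psi$, every object $M$ is a retract of $qpM$, by the maps $(\phi_g)_g$ and $|G|^{-1} \sum_g \phi_g^{-1}$. Hence $\Psi$ is fully faithful, and each object of the target is a retract of one in the image. Idempotents split in the bounded derived category of an abelian category \cite[Cor.\ 2.10]{BS}, so $\Psi$ is an equivalence.

By definition $\Psi$ preserves distinguished triangles. Conversely, suppose that $M \to N \to P \to M[1]$ becomes distinguished under $p$, and let $P'$ be a cone of $M \to N$ in $D^b(\CC_G)$. Some map $pP' \to pP$ completes the identities of $pM$ and $pN$ to a morphism of triangles. Its average over $G$ does the same, and so is an equivariant isomorphism. The given triangle is thus distinguished.
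\end{proof}

\subsection{The crossed product} \label{subsec:crossed}
Consider an action as in Proposition~\ref{prop:normal form}. Let
\[ \pi \colon E \to Y = E/\{ t_g \mid g \in G \} \]
be the quotient by the translations that occur. It is an isogeny, and in particular finite and \'etale. We define a locally free sheaf on $Y$ by
\[ \CA = \bigoplus_{g \in G} \pi_{\ast} \CL_g. \]
Since $\pi_{\ast} t_{g\ast} = \pi_{\ast}$, the $\lambda_{g,h}$ give $\CO_Y$-bilinear products $\pi_{\ast}\CL_g \times \pi_{\ast}\CL_h \to \pi_{\ast}\CL_{gh}$. Write $\Tr(a) \in \CO_Y$ for the trace of left multiplication by a local section $a$. The \emph{trace form} of $\CA$ is $(a,b) \mapsto \Tr(ab)$. It is \emph{perfect} if it identifies $\CA$ with its $\CO_Y$-dual.

\begin{prop} \label{prop:crossed}
The sheaf $\CA$ is an associative unital $\CO_Y$-algebra with perfect trace form. The functor $\pi_{\ast}$ identifies $\Coh(E)_G$ with the category $\Coh(Y,\CA)$ of $\CO_Y$-coherent left $\CA$-modules.
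\end{prop}
\begin{proof}
A line bundle on $E$ is trivial near any finite set. So $Y$ is covered by affine open sets $U = \Spec R$ such that each $\CL_g$ has a generator $u_g$ on $\pi^{-1}(U) = \Spec S$. Let $G$ act on $S$ by $g(s) = s \circ t_g^{-1}$. Then
\[ \CA(U) = \bigoplus_{g \in G} S u_g, \qquad (s u_g)(s' u_h) = s\, g(s')\, c_{g,h}\, u_{gh}, \]
for certain $c_{g,h} \in S^{\times}$. Condition \eqref{eq:assoc} says that $c_{g,h} c_{gh,k} = g(c_{h,k}) c_{g,hk}$, which is the associativity of this product. Rescale $u_1$ so that $c_{1,1} = 1$. The same identity then gives $c_{1,g} = c_{g,1} = 1$. Thus $u_1$ is the unit, every $u_g$ is invertible, and the subalgebra $\pi_{\ast}\CL_1$ is identified with $\pi_{\ast}\CO_E$.

Left multiplication by $s u_g$ maps $S u_h$ to $S u_{gh}$. Its trace is therefore $0$ for $g \neq 1$, and $|G| \Tr_{S/R}(s)$ for $g = 1$. So the trace form pairs $S u_g$ only with $S u_{g^{-1}}$, and there it is
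\[ (s u_g,\, s' u_{g^{-1}}) \mapsto |G| \Tr_{S/R}\big( s\, g(s')\, c_{g,g^{-1}} \big). \]
This pairing is perfect, because $S$ is finite \'etale over $R$ and $s' \mapsto g(s') c_{g,g^{-1}}$ is an $R$-linear bijection of $S$.

As $\pi$ is finite, $\pi_{\ast}$ identifies $\Coh(E)$ with $\Coh(Y,\pi_{\ast}\CO_E)$. Isomorphisms $\phi_g^{-1} \colon \CL_g \otimes t_{g\ast}F \to F$ yield globally defined products $\pi_{\ast}\CL_g \times \pi_{\ast}F \to \pi_{\ast}F$. Over $U$, to give $\phi_g$ is to give the additive bijection $v_g(m) = \phi_g^{-1}(u_g \otimes m)$ of $M = F(\pi^{-1}U)$, subject to $v_g(sm) = g(s) v_g(m)$. Condition \eqref{eq:linearization} becomes
\[ v_g v_h = c_{g,h} v_{gh}, \]
which forces $v_1 = \id$. These are the defining relations of $\CA(U)$, and the $u_g$ act bijectively on any $\CA(U)$-module. Hence a linearization of $F$ is the same as an extension of the $\pi_{\ast}\CO_E$-module structure of $\pi_{\ast}F$ to $\CA$. A morphism is equivariant exactly when it commutes with the $v_g$, that is, when it is $\CA$-linear.
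\end{proof}

\section{Algebras with perfect trace form} \label{sec:splitting}
Tsen's theorem states that a central simple algebra over the function field of a complex curve is a matrix algebra \cite[Sec.\ 6.2]{GS}. A perfect trace form allows us to extend this description from the generic point to the whole curve. The argument is the classical proof that an order with unit discriminant is maximal.

\begin{prop} \label{prop:splitting}
Let $Y$ be a smooth connected projective curve, and let $\CA$ be an $\CO_Y$-algebra which is locally free of finite positive rank and has perfect trace form. Then
\[ \CA \cong \nu_{\ast} \sEnd(V) \]
for a finite \'etale cover $\nu \colon Z \to Y$ and a vector bundle $V$ on $Z$ of positive rank on each component.
\end{prop}
\begin{proof}
A finite-dimensional algebra with non-degenerate trace form is semisimple: if $a$ lies in the radical, then every $ab$ is nilpotent and has trace zero. So all fibers of $\CA$ are semisimple, including the generic fiber $\CA_K$ over $K = \BC(Y)$. By the theorems of Wedderburn and Tsen,
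\[ \CA_K = \prod_{i=1}^{r} \End_{K_i}(W_i) \]
for finite field extensions $K_i/K$ and non-zero $K_i$-vector spaces $W_i$. Let $Z_i$ be the smooth projective curve with function field $K_i$, and let $\nu \colon Z = \bigsqcup_i Z_i \to Y$ be the resulting finite flat map.

Let $W$ be the quasi-coherent sheaf on $Z$ which is constant with value $W_i$ on $Z_i$. Bases of the $W_i$ span a coherent subsheaf $V_0 \subset W$. Let $V$ be the image of the action map $\nu^{\ast}\CA \otimes V_0 \to W$. It is coherent and torsion-free, hence a vector bundle. It contains $V_0$ and is stable under $\CA$, so
\[ \CA \ \subset\ \CB := \nu_{\ast}\sEnd(V) \ \subset\ \CA_K. \]

Take a closed point $y \in Y$ and an element $b$ of the stalk $\CB_y$. For $a \in \CA_y$, left multiplication by $ba$ preserves the $\CO_{Y,y}$-lattice $\CB_y \subset \CA_K$, so $\Tr(ba) \in \CO_{Y,y}$. By perfectness there is $b' \in \CA_y$ with $\Tr(ba) = \Tr(b'a)$ for all $a \in \CA_y$. Non-degeneracy on $\CA_K$ gives $b = b'$. Thus $\CA = \CB$.

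Finally, the fiber of $\CB$ at $y$ is a product of matrix algebras over the rings $\BC[\varepsilon]/(\varepsilon^{e_z})$, where $z$ runs over $\nu^{-1}(y)$ and $e_z$ is the ramification index. This fiber is semisimple, so all $e_z$ equal $1$ and $\nu$ is \'etale.
\end{proof}

\section{Equivariant categories of Calabi--Yau actions} \label{sec:main}
We can now prove the result of Beckmann and Oberdieck.

\begin{thm} \label{thm:main}
Let a finite group $G$ act on the derived category of an elliptic curve $E$, and assume that the action is Calabi--Yau. Then there are elliptic curves $Z_1, \dots, Z_r$, all isogenous to $E$, and an exact equivalence
\[ D^b(E)_G \cong \bigoplus_{i=1}^{r} D^b(Z_i). \]
\end{thm}
\begin{proof}
Bring the action into the form of Proposition~\ref{prop:normal form}, and let $Y$ and $\CA$ be as in Section~\ref{subsec:crossed}. Propositions~\ref{prop:crossed} and~\ref{prop:splitting} give a finite \'etale cover $\nu \colon Z \to Y$ and equivalences
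\[ \Coh(E)_G \cong \Coh(Y,\CA) \cong \Coh(Z, \sEnd(V)) \cong \Coh(Z). \]
The second holds because $\nu$ is finite, and the third is inverse to the Morita equivalence $F \mapsto V \otimes F$. By Lemma~\ref{lem:derived},
\[ D^b(E)_G \cong D^b(Z) = \bigoplus_{i=1}^{r} D^b(Z_i), \]
where the $Z_i$ are the connected components of $Z$. Each $Z_i$ is an \'etale cover of $Y$, so it has genus one by the Riemann--Hurwitz formula. It is isogenous to $Y$, and hence to $E$.
\end{proof}

\begin{rmk}
One obtains a single elliptic curve if $\rho_g \not\cong \id$ for all $g \neq 1$, in agreement with \cite[Thm.\ 4.6]{BO}. Indeed, the center of $\CA$ is $\nu_{\ast}\CO_Z$, whose space of global sections has dimension $r$. A central section commutes with $\pi_{\ast}\CO_E$, so its component in $\pi_{\ast}\CL_g$ vanishes unless $t_g = \id$. If $t_g = \id$ and $g \neq 1$, then $\CL_g$ is a non-trivial torsion line bundle and has no non-zero global sections. Hence $r = h^0(\CL_1) = 1$.
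\end{rmk}

\end{document}
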